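\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp mass gap estimates]{Sharp exponential bounds for the mass gap under integral Ricci curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
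Ramos Oliv\'e, Rose, Wang and Wei bounded the fundamental gap of a domain from below under an $L^p$ Ricci condition, an interior rolling $R$-ball condition, and bounds on the second fundamental form and on the sectional curvature near the boundary. We remove the last two assumptions and prove the lower bound $cR^{-2}e^{-CL/R}$, where $L$ is the intrinsic diameter. This has the optimal order. When the second fundamental form is bounded and $R\to0$, we also find the optimal constant $C$: it is the first Dirichlet frequency of the unit ball in $\R^{n-1}$. For John domains we obtain the optimal order in the John constant.

\bigskip
\noindent\textbf{Keywords.} fundamental gap, integral Ricci curvature, rolling ball condition, Harnack inequality
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n\geq2$. By a domain we mean a bounded connected open set $\Omega\subset M$ with $\overline\Omega\neq M$. It is smooth if it is the interior of a smooth compact manifold with boundary. Write $0<\lambda_1<\lambda_2\leq\dots$ for the Dirichlet eigenvalues of $\Omega$, and $u_1>0,u_2,\dots$ for orthonormal eigenfunctions. We are interested in lower bounds for the \emph{mass gap}, or \emph{fundamental gap},
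\[
\Gamma(\Omega)=\lambda_2-\lambda_1 .
\]

For convex domains, the bound $\Gamma\geq3\pi^2/\diam^2$ is due to Andrews and Clutterbuck \cite{AC} in $\R^n$; see \cite{SWW} for the sphere. Convexity does not suffice in the presence of negative curvature \cite{BCNSWW,KN}. Estimates without convexity were obtained by Cheng and Oden \cite{CO} in $\R^n$ and by Oden, Sung and Wang \cite{OSW} under pointwise Ricci bounds. Ramos Oliv\'e, Rose, Wang and Wei \cite{RRWW} extended them to integral Ricci bounds. For rough boundaries, Lierl and Saloff-Coste \cite{LS} proved heat kernel estimates that bound the gap of an inner uniform domain in terms of its uniformity constants. John domains are known to be intrinsically ultracontractive, see \cite{ABM}. The purpose of this paper is to find out which hypotheses of \cite{RRWW} are needed, and how small the gap can really be.

We follow the notation of \cite{RRWW}. Let $\rho_-$ be the negative part of the lowest eigenvalue of $\Ric$, and set
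\[
\kappa(p,r)=\sup_{x\in M}r^2\Big(\fint_{B_r(x)}\rho_-^p\Big)^{1/p}.
\]
For $x\in\overline\Omega$ put $d(x)=\dist(x,\partial\Omega)$. The diameter of $\Omega$ as a subset of $M$ is $\diam\Omega$. If $\Omega$ is smooth, $\dist_\Omega$ is the length distance of $\overline\Omega$ and $L$ is the diameter for $\dist_\Omega$. With $\nu$ the inward unit normal, we set $\II(X,Y)=\langle\nabla_X\nu,Y\rangle$. Thus $\II\leq H$ limits the concavity of the boundary.

\begin{definition}
A smooth domain satisfies the \emph{interior rolling $R$-ball condition} if every $y\in\partial\Omega$ is the only point of $\overline{B_R(q)}\cap\partial\Omega$ for some ball $B_R(q)\subset\Omega$.

A domain is a \emph{John domain} with constant $C_J\in(0,1]$ and center $x_0$ if from each of its points there is a unit speed curve $\gamma\colon[0,l]\to\Omega$ ending at $x_0$ with $d(\gamma(t))\geq C_Jt$.
\end{definition}

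The main theorem of \cite{RRWW} states that $\Gamma(\Omega)\geq C(n,p,D,R,H,K)$ if $2p>n$, $\diam\Omega\leq D$, $\kappa(p,D)\leq\eps(n,p)$, and $\Omega$ is $(R,H,K)$-regular with $R\leq R_0(H,K)$. Regularity means the rolling $R$-ball condition, $\II\leq H$, and $|\Sec|\leq K$ on $\{d<R\}$. The bound depends on a Harnack constant that grows like $\exp(CR^{-3})$. Our first result dispenses with $H$, $K$ and $R_0$.

\begin{theorem}\label{main}
Let $2p>n\geq2$. There are $\eps,c,C>0$, depending only on $n$ and $p$, such that the following holds for every smooth domain $\Omega\subset M^n$ satisfying the interior rolling $R$-ball condition.
\begin{itemize}
\item[(i)] If $\kappa(p,R)\leq\eps$, then $\Gamma(\Omega)\geq cR^{-2}e^{-CL/R}$.
\item[(ii)] If $\diam\Omega\leq D$ and $\kappa(p,D)\leq\eps$, then $\Gamma(\Omega)\geq cR^{-2}e^{-C(D/R)^n}$.
\end{itemize}
\end{theorem}

Both exponents have the optimal order, already in $\R^n$. Our main result identifies the constant in the exponent. Put
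\[
j=\sqrt{\lambda_1(\mathbb B^{n-1})},\qquad \sigma=\sqrt{\big(j^2-R^2\lambda_1(\Omega)\big)_+}\leq j,
\]
where $\mathbb B^{n-1}$ is the unit ball of $\R^{n-1}$. Thus $j$ is the first positive zero of the Bessel function $J_{(n-3)/2}$.

\begin{theorem}\label{sharp}
Let $2p>n\geq2$ and $\eta>0$. There are $\delta,c>0$, depending only on $n,p,\eta$, with the following property. If $\kappa(p,R)\leq\delta$ and $\Omega\subset M^n$ is a smooth domain satisfying the interior rolling $R$-ball condition and $\II\leq\delta/R$, then
\[
\Gamma(\Omega)\geq cR^{-2}e^{-(\sigma+\eta)L/R}\geq cR^{-2}e^{-(j+\eta)L/R}.
\]
\end{theorem}

There is no assumption on sectional curvature or on volume. If the other parameters are fixed, both smallness conditions hold automatically for small $R$. This gives the asymptotics of the best possible gap bound.

\begin{corollary}\label{asymp}
Fix $2p>n$ and $L_0,H>0$. Let $\mathcal G(R)$ be the infimum of $\Gamma(\Omega)$ over all $M^n$ with $\kappa(p,L_0)\leq\eps(n,p)$ and all smooth domains $\Omega\subset M$ with $L\leq L_0$ and $\II\leq H$ that satisfy the interior rolling $R$-ball condition. Then
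\[
\lim_{R\to0}R\log\mathcal G(R)=-jL_0 .
\]
The limit is the same if only $(R,H,K)$-regular domains are admitted.
\end{corollary}

The rate $j$ is familiar from two Euclidean cavities joined by a thin straight tube, see Brown, Hislop and Martinez \cite{BHM}. The corollary says that, to leading order, no manifold and no domain in the class has a smaller gap.

In \cite{RRWW}, the John property of regular domains serves to estimate a Neumann eigenvalue. It is in fact enough for the Dirichlet gap, with no smoothness of the boundary.

\begin{theorem}\label{john}
Let $2p>n\geq2$. There are $\eps,C>0$, depending only on $n$ and $p$, such that if $\kappa(p,D)\leq\eps$, then every John domain $\Omega\subset M^n$ with $\diam\Omega\leq D$ satisfies
\[
\Gamma(\Omega)\geq D^{-2}\exp\Big(-\frac{C}{C_J}\log\frac{2}{C_J}\Big).
\]
\end{theorem}

This exponent also has the optimal order. We further show that the constant $j$ in Theorem~\ref{sharp} is false without the condition on $\II$, and that for $n\geq3$ there is no gap bound at all when $p=n/2$. We do not determine the best constants $C$ in Theorems~\ref{main} and \ref{john}. Their proofs are effective, whereas that of Theorem~\ref{sharp} uses compactness.

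As in \cite{KS,CO,OSW}, we estimate the gap through a Poincar\'e inequality for the weight $u_1^2$. Unlike \cite{OSW,RRWW}, we need no information on $u_1$ near $\partial\Omega$, because a function of bounded Rayleigh quotient has a definite part of its mass away from the boundary. For Theorem~\ref{sharp}, the main additional ingredient is a Harnack inequality with the sharp rate.

\begin{proposition}\label{sharpH}
Under the hypotheses of Theorem~\ref{sharp}, all $x,y\in\Omega$ with $d(x),d(y)\geq R/2$ satisfy
\[
u_1(x)\leq C(n,p,\eta)\,e^{(\sigma+\eta)\dist_\Omega(x,y)/R}\,u_1(y).
\]
\end{proposition}

To prove it, we show that the double of $\Omega$ has small Ricci curvature in the Kato sense, so that the time change of Carron, Mondello and Tewodrose \cite{CMT} applies. (Bormann and Tewodrose \cite{BT} have developed a version of this time change for manifolds with boundary.) Along a long shortest path the double almost splits off a line, and the reflection forces the boundary to split as well. This is the source of the dimension $n-1$.

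Section~\ref{sec:pre} collects known estimates. Section~\ref{sec:gap} contains a general gap criterion and the proofs of Theorems~\ref{main} and \ref{john}. The double is studied in Section~\ref{sec:double}. Proposition~\ref{sharpH}, Theorem~\ref{sharp} and Corollary~\ref{asymp} are proved in Section~\ref{sec:sharp}. The examples are in Appendix~\ref{app}.

\section{Preliminaries on integral Ricci curvature}\label{sec:pre}

From now on $2p>n$, and $c,C$ denote positive constants depending only on $n,p$ unless otherwise indicated. We write $V(x,r)=\vol B_r(x)$ and $\Omega_s=\{x\in\Omega: d(x)\geq s\}$.

\begin{theorem}[{\cite{PW1}, \cite[Section 2.3]{PW2}, \cite{DWZ}, \cite[Sections 2 and 3]{RRWW}}]
There is $\eps_0=\eps_0(n,p)\in(0,1)$ such that $\kappa(p,r_0)\leq\eps_0$ implies
\begin{equation}\label{scales}
\kappa(p,r)\leq C\max\big\{(r/r_0)^{2-n/p},(r/r_0)^2\big\}\,\kappa(p,r_0),\qquad r>0,
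\end{equation}
and, for $x\in M$ and $0<s\leq r\leq100r_0$,
\begin{gather}
V(x,r)\leq2(r/s)^nV(x,s),\label{VD}\\
\int_{B_r(x)}|f-f_{B_r(x)}|^2\leq Cr^2\int_{B_r(x)}|\nabla f|^2,\qquad f\in W^{1,2}(B_r(x)).\label{PI}
\end{gather}
Here $f_B$ is the mean of $f$ on $B$.
\end{theorem}

We record some standard consequences, assuming $\kappa(p,r_0)\leq\eps_0$ and $0<s\leq r_0$. Iterating \eqref{VD} shows that if $\dist(x,y)\leq t$, and $S$ is an $s$-separated set of diameter at most $t$, then
\begin{equation}\label{growth}
\frac{V(x,s)}{V(y,s)}\leq C\Big(\frac{r_0}s\Big)^ne^{Ct/r_0},\qquad \#S\leq C\Big(\frac{r_0}s\Big)^ne^{Ct/r_0}.
\end{equation}
If $B_s(x)\subset\Omega$, then
\begin{equation}\label{localH}
\lambda_1\leq Cs^{-2},\qquad \sup_{B_{s/2}(x)}u_1\leq C\inf_{B_{s/2}(x)}u_1,
\end{equation}
and $u_1/u_1(x)$ satisfies a scale invariant H\"older estimate on $B_{s/2}(x)$. The first inequality follows from \eqref{VD} with a cut-off as test function. The other assertions follow from the parabolic Harnack inequality for $e^{-\lambda_1t}u_1$, which holds by \eqref{VD} and \eqref{PI}, see \cite[Chapter 5]{SC}. Compare \cite[Section 4]{RRWW}.

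The remaining results are needed only for Theorem~\ref{sharp}. For a closed manifold $(Y^n,g)$ let
\[
k(Y,g)=\sup_Y\int_0^1e^{t\Delta}\rho_-\,dt .
\]

\begin{theorem}[\cite{CMT}]\label{CMT}
If $k=k(Y,g)$ satisfies $3(n-2)k<1$, there is $h\in C^2(Y)$ with $0\leq h\leq4k$ such that $(Y,e^{2h}g,e^{2h}\vol_g)$ is an $\RCD(-4k,n+4(n-2)^2k)$ space. Its Laplacian is $e^{-2h}\Delta_g$.
\end{theorem}

We use the following facts about these spaces.
\begin{itemize}
\item[(R1)] A sequence of pointed, normalized $\RCD(-k_i,n_i)$ spaces with $k_i\to0$ and $n_i\to n$ subconverges in the pointed measured Gromov--Hausdorff sense to an $\RCD(0,n)$ space \cite{GMS}.
\item[(R2)] Along such a sequence, let $f_i$ be defined on converging balls, bounded in $W^{1,2}$, with $\Delta f_i$ bounded in $L^2$. If $f_i\to f$ strongly in $L^2$, then $f\in W^{1,2}$ and $\Delta f_i\to\Delta f$ weakly in $L^2$ \cite[Section 4]{AH}.
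\item[(R3)] An $\RCD(0,n)$ space containing a line splits along it as a metric measure product $\R\times X$, with $X$ an $\RCD(0,n-1)$ space \cite{G2}. On the product, $|\nabla f|^2=|\partial_tf|^2+|\nabla_Xf|^2$ \cite{AGS}.
\item[(R4)] On an $\RCD(0,N)$ space, $\Delta\dist(x_0,\cdot)^2\leq2N$ weakly \cite{G1}.
\end{itemize}

\section{Gap estimates from interior Poincar\'e inequalities}\label{sec:gap}

An \emph{$s$-chain with $m$ steps} is a sequence $z_0,\dots,z_m\in\Omega_s$ with $\dist(z_k,z_{k+1})\leq s/8$. For $z\in\Omega_s$ put
\[
\mu(z)=u_1(z)^2V(z,s).
\]

\begin{proposition}\label{criterion}
There is $c_0=c_0(n,p)>0$ with the following property. Let $\Omega$ be any domain. Assume that $\kappa(p,r_0)\leq\eps_0$, $0<s\leq r\leq r_0$, $\lambda_1\leq\Lambda$, and
\begin{equation}\label{small}
\Lambda r^2(r/s)^n\leq c_0 .
\end{equation}
Let $E\subset\Omega_s$ be such that each point of $\Omega$ is within distance $r$ of $E$, and let $x_1,\dots,x_N$ be a maximal $r$-separated subset of $E$. Suppose that, for some $m,Q\geq1$, any two points $x_i,x_k$ are joined by an $s$-chain with at most $m$ steps on which
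\[
\mu\geq Q^{-1}\min\{\mu(x_i),\mu(x_k)\}.
\]
Then
\[
\Gamma(\Omega)\geq\min\Big\{\Lambda,\ \frac{c\,(s/r)^n}{s^2Nm^2Q}\Big\}.
\]
\end{proposition}

\begin{proof}
We may assume $\Gamma\leq\Lambda$, so that $\lambda_2\leq2\Lambda$. Put $w=u_2/u_1$. For $f\in C_c^\infty(\Omega)$ we have the identity $\int u_1^2|\nabla(f/u_1)|^2=\int|\nabla f|^2-\lambda_1\int f^2$. Approximating $u_2$ gives
\[
\int_\Omega u_1^2|\nabla w|^2\leq\Gamma .
\]
Let $a(z)$ be the mean of $w$ on $B_{s/8}(z)$. If $z,z'\in\Omega_s$ and $\dist(z,z')\leq s/8$, then \eqref{PI} on $B_{s/4}(z)$, together with \eqref{VD} and \eqref{localH}, yields
\begin{equation}\label{step}
|a(z)-a(z')|^2+\fint_{B_{s/8}(z)}|w-a(z)|^2\leq\frac{Cs^2\Gamma}{\mu(z)}.
\end{equation}
Number the points so that $\mu(x_1)$ is maximal. Summing along the chain from $x_1$ to $x_i$ gives $|a(x_i)-a(x_1)|^2\leq Cm^2Qs^2\Gamma/\mu(x_i)$. By \eqref{step} and \eqref{localH}, the function $f=u_2-a(x_1)u_1=(w-a(x_1))u_1$ therefore satisfies
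\begin{equation}\label{smallballs}
\int_{B_{s/8}(x_i)}f^2\leq Cm^2Qs^2\Gamma,\qquad i=1,\dots,N.
\end{equation}

Extend $f$ by zero to $M$. By \eqref{VD} and \eqref{PI},
\[
\int_{B_{3r}(x_i)}f^2\leq C\Big(\frac rs\Big)^n\Big(r^2\int_{B_{3r}(x_i)}|\nabla f|^2+\int_{B_{s/8}(x_i)}f^2\Big).
\]
The balls $B_{3r}(x_i)$ cover $\Omega$ with multiplicity at most $C$, and $\int|\nabla f|^2\leq\lambda_2\int f^2$. Summing over $i$ and using \eqref{smallballs}, we obtain
\[
\int f^2\leq C(r/s)^n\Lambda r^2\int f^2+C(r/s)^nNm^2Qs^2\Gamma .
\]
If $c_0$ is small, the first term on the right can be absorbed. Since $\int f^2\geq1$, the claim follows.
\end{proof}

The rolling ball condition provides the chains.

\begin{lemma}\label{rolling}
Let $\kappa(p,1)\leq\eps_0$, let $\Omega$ satisfy the interior rolling $1$-ball condition, and let $0<s\leq1/2$.
\begin{itemize}
\item[(a)] We have $d(\exp_y t\nu)=t$ for $y\in\partial\Omega$ and $t\in[0,1]$. The normal exponential map is a diffeomorphism from $\partial\Omega\times[0,1)$ onto $\{d<1\}$. Moving along normal geodesics defines a continuous retraction $\pi_s\colon\overline\Omega\to\Omega_s$ with $\dist_\Omega(x,\pi_sx)\leq s$.
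\item[(b)] If a curve $\gamma$ of length $\ell$ in $\overline\Omega$ joins $x,y\in\Omega_s$, then $\pi_s(\gamma)$ contains an $s$-chain from $x$ to $y$ with at most $C(1+\ell/s)$ steps, whose points of even index are $s/8$-separated.
\item[(c)] For $x,y\in\Omega_s$ we have $|\log u_1(x)-\log u_1(y)|\leq C(1+\dist_\Omega(x,y)/s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B_1(q)\subset\Omega$ touch $\partial\Omega$ at $y$. A shortest geodesic from $y$ to $q$ realizes $d(q)=1$, so it is the normal geodesic at $y$. Hence the cut distance of $\partial\Omega$ is at least $1$ everywhere, which gives (a).

The set $\pi_s(\gamma)$ is connected, so it contains an $s$-chain from $x$ to $y$. In a chain with the fewest steps, the points of even index are $s/8$-separated. Since $\pi_s(\gamma)$ is covered by at most $2+\ell/s$ balls of radius $2s$, (b) follows from \eqref{VD}. Applying \eqref{localH} along the chain gives (c).
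\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Rescale so that $R=1$. Then $L,D\geq1$. By \eqref{scales} we may assume $\kappa(p,1)\leq\eps_0$ in both cases. By \eqref{localH}, $\lambda_1\leq\Lambda=\Lambda(n,p)$. Fix
\begin{equation}\label{s0}
s_0=\min\{1/2,\sqrt{c_0/\Lambda}\},
\end{equation}
and apply Proposition~\ref{criterion} with $r=s=s_0$ and $E=\Omega_{s_0}$. In case (i), Lemma~\ref{rolling}(b) gives $m\leq CL$, and \eqref{growth} gives $N\leq e^{CL}$. In case (ii), an $s_0/8$-separated subset of $\Omega$ has at most $CD^n$ points, so $m,N\leq CD^n$. In each step of a chain, $\mu$ changes by a bounded factor, by \eqref{VD} and \eqref{localH}. So we can take $Q=e^{Cm}$, and both estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{john}]
Rescale so that $d(x_0)=1$. Then $D\geq1$ and $\lambda_1\leq\Lambda(n,p)$. All John curves have length at most $1/C_J$, so $\diam\Omega\leq\min\{D,2/C_J\}$. Set
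\[
r=c\,C_J^n,\qquad s=C_J^2r/3,\qquad E=\Omega_{C_Jr},
\]
with $c\leq1$ so small that \eqref{small} holds. From any point of $\Omega$, the John curve reaches $E$ within length $r$. If a John curve $\gamma$ starts in $E$, then
\[
d(\gamma(t))\geq\max\{C_Jr-t,\,C_Jt\}\geq\frac{C_J}3(t+C_Jr)\geq s .
\]
Apply \eqref{localH} along $\gamma$ in steps of length $d/4$. This bounds the oscillation of $\log u_1$ on $\gamma$ by
\[
C+C\int_\gamma\frac{dt}{d}\leq C+\frac C{C_J}\log\Big(1+\frac1{C_J^2r}\Big)\leq\frac C{C_J}\log\frac2{C_J}.
\]
Join two points of $E$ through $x_0$ by their John curves, and subdivide to get an $s$-chain. The number of steps is at most $(2/C_J)^C$. By \eqref{VD}, the same bound holds for $N$ and for the ratios $V(z,s)/V(z',s)$ with $z,z'\in\Omega$. Thus we can take $\log Q=CC_J^{-1}\log(2/C_J)$. Since $D\geq1$, Proposition~\ref{criterion} gives the result.
\end{proof}

\section{A Kato bound for the double of the domain}\label{sec:double}

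In this section $\Omega$ satisfies the interior rolling $1$-ball condition and $\kappa(p,1)\leq\eps_0$. Put $n'=(n+2p)/2\in(n,2p)$ and $\beta=n'/(n'-2)$.

\begin{lemma}\label{sobolev}
If $x\in\overline\Omega$ and $f$ is a Lipschitz function on $\overline\Omega$ vanishing outside $B_2(x)$, then
\[
\Big(\frac1{V(x,1)}\int_\Omega|f|^{2\beta}\Big)^{1/\beta}\leq\frac C{V(x,1)}\int_\Omega\big(|\nabla f|^2+f^2\big).
\]
\end{lemma}

\begin{proof}
Let $\{q_i\}$ be a maximal $1/2$-separated subset of $\Omega_1$. Let $U_i$ be the union of the balls $B_1(q)$ with $q\in\Omega_1\cap B_{1/2}(q_i)$. By Lemma~\ref{rolling}(a), $\Omega=\bigcup U_i$. Moreover $B_1(q_i)\subset U_i\subset B_{3/2}(q_i)$. Going from a point of $B_1(q)$ to $q$ and then to $q_i$ along shortest geodesics shows that $U_i$ is a John domain with constant $1/3$. By \cite[Theorem 9.7]{HK}, on such a domain \eqref{VD} and \eqref{PI} imply
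\[
\inf_{a\in\R}\Big(\fint_{U_i}|f-a|^{2\beta}\Big)^{1/\beta}\leq C\fint_{U_i}|\nabla f|^2 .
\]
At most $C$ of the sets $U_i$ meet $B_2(x)$, and their volumes are comparable to $V(x,1)$. The lemma follows by summation.
\end{proof}

The next lemma is the argument of Petersen and Wei \cite{PW1}, applied along the normal geodesics.

\begin{lemma}\label{laplace}
For $x\in\overline\Omega$ we have $\int_{B_2(x)\cap\{d\leq1/2\}}(\Delta d)_-^{2p}\leq CV(x,1)$.
\end{lemma}

\begin{proof}
Along a normal geodesic let $\theta(t)$ be the volume density, and put $\psi=(\Delta d)_-$. We have $\theta'=\theta\Delta d$ and $(\Delta d)'\leq-(\Delta d)^2/(n-1)+\rho_-$. Hence
\[
(\psi^{2p-1}\theta)'\geq\Big(\frac{2p-n}{n-1}\psi^{2p}-(2p-1)\psi^{2p-2}\rho_-\Big)\theta .
\]
Multiply by $\zeta^{2p}$, where $\zeta=3/4-t$, and integrate by parts over $[0,3/4]$. The boundary term on the left is nonpositive, so
\[
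\frac{2p-n}{n-1}\int(\zeta\psi)^{2p}\theta\leq\int\big(2p(\zeta\psi)^{2p-1}+(2p-1)(\zeta\psi)^{2p-2}\rho_-\big)\theta .
\]
Young's inequality gives $\int_0^{1/2}\psi^{2p}\theta\leq C\int_0^{3/4}(1+\rho_-^p)\theta$. Now integrate over the normal segments that meet $B_2(x)$. They are disjoint and lie in $B_3(x)$, so \eqref{scales} and \eqref{VD} finish the proof.
\end{proof}

Let $Y$ be the double of $\overline\Omega$, with reflection $\iota$ and projection $P\colon Y\to\overline\Omega$. Functions on $\overline\Omega$ are pulled back to $Y$ by $P$. We give $Y$ the smooth structure defined by the collar $\partial\Omega\times(-1,1)$. On the collar, the glued metric is $dt^2+g_{|t|}$, where $g_t$ is the metric of $\{d=t\}$. We smooth it in the standard way.

\begin{proposition}\label{double}
Suppose that $\kappa(p,1)\leq\delta$ and $\II\leq\delta$, where $0<\delta\leq\eps_0$. For all sufficiently small $\tau>0$ there is a smooth metric $\hat g_\tau$ on $Y$ with
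\[
k(Y,\hat g_\tau)\leq C\delta .
\]
It equals the glued metric on $\{d\geq\tau\}$ and converges uniformly to it as $\tau\to0$.
\end{proposition}

\begin{proof}
Let $b$ be smooth, even and convex, with $b(t)=|t|$ for $|t|\geq\tau$. Set $\hat g_\tau=dt^2+g_{b(t)}$ on the collar. Hats will refer to this metric. The symbols $O(1)$ and $C_\Omega$ denote bounds that may depend on $\Omega$ but not on $\tau$.

Since $|b'|\leq1$, the only curvature terms that are not bounded as $\tau\to0$ come from $\partial_t^2g_{b(t)}=b''\dot g_b+O(1)$. Thus, for $|t|\leq\tau$,
\[
\widehat\Ric=-\tfrac12b''\big(\dot g_b+(\tr_{g_b}\dot g_b)\,dt^2\big)+O(1).
\]
We have $\dot g_0=2\II$, so $\dot g_b\leq4\delta g_b$ there if $\tau$ is small. It follows that
\[
\hat\rho_-\leq2n\delta\,b''+\rho_-+C_\Omega\mathbf 1_{\{d\leq\tau\}}\qquad\text{on }Y.
\]
Fix a smooth $\varphi\colon[0,\infty)\to[0,1]$ with $\varphi(t)=t$ on $[0,1/4]$ that is constant on $[1/2,\infty)$. Let $\xi=\varphi\circ b$ on the collar, extended by a constant. Then $\hat\Delta\xi=b''+O(1)$ on $\{d\leq\tau\}$, and $\hat\Delta\xi=\varphi''(d)+\varphi'(d)\Delta d$ on the rest of the collar. Therefore
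\begin{equation}\label{rhohat}
\hat\rho_-\leq2n\delta\,\hat\Delta\xi+W,
\end{equation}
where
\[
W=\rho_-+C\delta\big(1+(\Delta d)_-\mathbf 1_{\{d\leq1/2\}}\big)+C_\Omega\mathbf 1_{\{d\leq\tau\}}.
\]
By Lemma~\ref{laplace}, for small $\tau$ and all $x\in\overline\Omega$,
\[
\frac1{V(x,1)}\int_{P^{-1}B_2(x)}W^p\leq C\delta^p .
\]

For $A\geq1$ let $f=(A-\hat\Delta)^{-1}W\geq0$. Suppose that $f$ attains its maximum $f_{\max}$ at $z$. Put $x=Pz$ and $I^2=V(x,1)^{-1}\int_{P^{-1}B_1(x)}f^2$. Lemma~\ref{sobolev}, applied to both halves, gives a Sobolev inequality for functions supported in $P^{-1}B_2(x)$. We have $-\hat\Delta f\leq W$ and $p>n'/2$. Moser iteration, with cut-offs depending on $\dist(x,P\,\cdot)$, therefore yields
\[
f_{\max}\leq C(I+\delta),
\]
with $C$ independent of $A$. Next, let $\chi$ be such a cut-off between the radii $1$ and $2$, and test the equation with $\chi^2f$. This gives $A\int\chi^2f^2\leq\int|\nabla\chi|^2f^2+\int\chi^2Wf$, and hence
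\[
AI^2\leq C(f_{\max}^2+\delta f_{\max}).
\]
For a large $A=A(n,p)$ the two inequalities imply $f_{\max}\leq C\delta$.

Finally, $(A-\hat\Delta)^{-1}\hat\Delta\xi=A(A-\hat\Delta)^{-1}\xi-\xi\leq1$. So \eqref{rhohat} gives
\[
k(Y,\hat g_\tau)\leq e^A\sup_Y(A-\hat\Delta)^{-1}\hat\rho_-\leq e^A(2n\delta+f_{\max})\leq C\delta.\qedhere
\]
\end{proof}

\section{The sharp Harnack inequality and the fundamental gap estimate}\label{sec:sharp}

We begin with the product case.

\begin{lemma}\label{product}
Let $X$ be an $\RCD(0,n-1)$ space, $x_0\in X$, $\lambda\geq0$ and $0<a<1$. Put $\sigma_a=\sqrt{(j^2/a^2-\lambda)_+}$. If $U$ is a positive continuous weak solution of $\Delta U=-\lambda U$ on $\R\times B_1(x_0)$, then
\[
\min_{\overline B_a(x_0)}U(t,\cdot)\leq e^{\sigma_a|t-t'|}\max_{\overline B_a(x_0)}U(t',\cdot),\qquad t,t'\in\R .
\]
\end{lemma}

\begin{proof}
Write the first eigenfunction of $\mathbb B^{n-1}$ as $G(|y|^2)$. Then $G$ is smooth and decreasing on $[0,1]$, $G(1)=0$, and $4sG''+2(n-1)G'=-j^2G$. Let $\phi=G(\dist(x_0,\cdot)^2/a^2)$ on $B_a(x_0)$, and $\phi=0$ elsewhere. By (R4) and the chain rule,
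\[
\Delta_X\phi\geq-(j/a)^2\phi
\]
weakly on $B_a(x_0)$. The inequality holds on all of $X$, as one sees by composing $\phi$ with smooth convex functions that vanish near $0$ and increase to the identity.

Put $F(t)=\int_XU(t,\cdot)\phi>0$. Test the equation for $U$ with $\chi(t)\phi(x)$, where $0\leq\chi\in C_c^\infty(\R)$. By (R3),
\[
\lambda\int F\chi=-\int F\chi''+\int\chi\int_X\langle\nabla_XU,\nabla_X\phi\rangle\leq-\int F\chi''+\frac{j^2}{a^2}\int F\chi .
\]
Thus $F''\leq\sigma_a^2F$ on $\R$. After mollifying we may assume that $F$ is smooth. Then $q=F'/F$ satisfies $q'\leq\sigma_a^2-q^2$. If $|q|>\sigma_a$ somewhere, $q$ blows up in finite time in one of the two directions. Hence $|q|\leq\sigma_a$, and $F(t)\leq e^{\sigma_a|t-t'|}F(t')$. The claim follows.
\end{proof}

For the rest of the section we rescale so that $R=1$. With $s_0$ as in \eqref{s0}, define $v=\log u_1\circ\pi_{s_0}$ on $\overline\Omega$. By Lemma~\ref{rolling},
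\begin{equation}\label{rough}
|v(x)-v(y)|\leq C(1+\dist_\Omega(x,y)).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{sharpH}]
We show that, for small $\delta$,
\begin{equation}\label{vsharp}
|v(x)-v(y)|\leq(\sigma+\eta)\dist_\Omega(x,y)+C_\eta,\qquad x,y\in\overline\Omega,
\end{equation}
where $C_\eta$ denotes constants depending on $n,p,\eta$. It suffices to find $S\geq T>0$ and $\delta>0$, depending only on $n,p,\eta$, such that
\begin{equation}\label{claim}
|v(\gamma(T))-v(\gamma(0))|\leq(\sigma+\eta)T
\end{equation}
for every unit speed shortest path $\gamma\colon[-S,S]\to\overline\Omega$. Indeed, a shortest path from $x$ to $y$ can be cut into pieces of length $T$ to which \eqref{claim} applies, and at most two end pieces of total length at most $2S+T$. On the end pieces we use \eqref{rough}.

Choose $a\in(1/2,1)$ with $j^2/a^2-j^2\leq\eta^2/4$. Put $T=3C_1/((1-a)\eta)$, where $C_1=C_1(n,p)$ is the constant in \eqref{limit} below. Suppose that no $S$ and $\delta$ work for this $T$. Then there are domains $\Omega^i\subset M_i$ satisfying the hypotheses with $\delta_i\to0$, and shortest paths $\gamma_i\colon[-i,i]\to\overline{\Omega^i}$ that violate \eqref{claim}. We pass to subsequences without comment. By \eqref{localH}, we may assume $\lambda_1(\Omega^i)\to\lambda$.

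\smallskip
\emph{Step 1: the limit splits.} Let $Y_i$ be the double of $\overline{\Omega^i}$, with the glued distance and base point $\gamma_i(0)$. Apply Proposition~\ref{double} with $\tau_i\to0$ fast enough, and then Theorem~\ref{CMT}. This makes $Y_i$ an $\RCD(-o(1),n+o(1))$ space, while changing distances only by factors that tend uniformly to $1$. On $\{d>\tau_i\}$ the new Laplacian is $e^{-2h_i}\Delta$, where $h_i\to0$ uniformly. By (R1), after normalizing the measures, these spaces converge to an $\RCD(0,n)$ space.

The projection $P_i$ does not increase lengths, so $\gamma_i$ is a shortest path for the glued distance. Hence $\gamma_i$ converges to a line $\gamma$. By (R3), the limit space is $\R\times X$, with $X$ an $\RCD(0,n-1)$ space and $\gamma(t)=(t,o)$.

\smallskip
\emph{Step 2: the boundary distance splits.} The functions $\min\{d,1\}$ on $Y_i$ converge locally uniformly to a $1$-Lipschitz function $\bar d$. We claim that $\bar d(t,x)$ does not depend on $t$.

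If $d(\gamma_i(0))\to\infty$, then $\bar d\equiv1$. Otherwise the reflections $\iota_i$ converge to an isometric involution $\iota$. Since $d(z)=\frac12\dist(z,\iota_iz)$ on $Y_i$, we have
\begin{equation}\label{dbar}
\bar d(z)=\min\{\tfrac12\dist(z,\iota z),1\}.
\end{equation}
A point in the half of $Y_i$ containing $\gamma_i$ is at least as close to each $\gamma_i(t)$ as its mirror image is. So, for any $z\in\R\times X$, after possibly exchanging $z$ and $\iota z$,
\[
\dist(z,\gamma(t))\leq\dist(\iota z,\gamma(t))\qquad\text{for all }t\in\R .
\]
Letting $t\to\pm\infty$ shows that $z$ and $\iota z$ have the same $\R$-coordinate. An isometry of $\R\times X$ that preserves this coordinate has the form $(t,x)\mapsto(t,\iota'x)$. The claim now follows from \eqref{dbar}.

By Lemma~\ref{rolling}(a) there are points $q_i$ with $d(q_i)\geq1$ within intrinsic distance $1$ of $\gamma_i(0)$. They converge to a point $(t_0,x_0)$ with $\dist(x_0,o)\leq1$. Consequently
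\begin{equation}\label{tube}
\bar d(t,x)\geq1-\dist(x,x_0)\qquad\text{for all }(t,x)\in\R\times X .
\end{equation}

\smallskip
\emph{Step 3: the eigenfunctions converge.} Let $v_i$ be the function $v$ of $\Omega^i$. Let $U_i$ be the first eigenfunction of $\Omega^i$, pulled back to $Y_i$ and divided by $e^{v_i(\gamma_i(0))}$. By Lemma~\ref{rolling}(c), $|\log U_i(q_i)|\leq C$, and for $0<s\leq1/2$,
\begin{equation}\label{Ui}
|\log U_i(z)-\log U_i(z')|\leq C\big(1+\dist(z,z')/s\big)\qquad\text{if }d(z),d(z')\geq s.
\end{equation}
Together with the H\"older estimate, this shows that $U_i$ converges locally uniformly on $\{\bar d>0\}$ to a positive continuous function $U$. Caccioppoli's inequality gives local $W^{1,2}$ bounds. By (R2) and \eqref{tube}, $\Delta U=-\lambda U$ on $\R\times B_1(x_0)$.

By \eqref{tube} and \eqref{Ui}, the oscillation of $\log U$ on each slice $\{t\}\times\overline B_a(x_0)$ is at most $C/(1-a)$. Lemma~\ref{product} therefore gives
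\[
|\log U(T,x_0)-\log U(0,x_0)|\leq\sigma_aT+C/(1-a).
\]
If $z_i\to(t,x_0)$, then eventually $d(z_i)\geq1/2$ and $\dist(z_i,\gamma_i(t))\leq2$. By Lemma~\ref{rolling}(c), $\log U_i(z_i)$ then differs from $v_i(\gamma_i(t))-v_i(\gamma_i(0))$ by at most $C$. Hence
\begin{equation}\label{limit}
\limsup_{i\to\infty}|v_i(\gamma_i(T))-v_i(\gamma_i(0))|\leq\sigma_aT+\frac{C_1}{1-a},
\end{equation}
where $C_1$ depends only on $n,p$. By the choice of $a$ and $T$, the right-hand side is at most $\big(\sqrt{(j^2-\lambda)_+}+5\eta/6\big)T$. This contradicts the failure of \eqref{claim} for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Choose $r_0\geq1$ so large that the exponent $C/r_0$ in \eqref{growth} is at most $\eta$. By \eqref{scales}, we have $\kappa(p,r_0)\leq\eps_0$ if $\delta$ is small. Apply Proposition~\ref{criterion} with $r=s=s_0$ and $E=\Omega_{s_0}$. By \eqref{growth}, $N\leq C_\eta e^{\eta L}$.

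Given $x,y\in E$, take a shortest path $\gamma\colon[0,\ell]\to\overline\Omega$ from $x$ to $y$, and the chain of Lemma~\ref{rolling}(b). It has at most $m\leq CL$ steps. If $z=\pi_{s_0}(\gamma(t))$ lies on the chain, then \eqref{vsharp} and \eqref{growth} give
\begin{align*}
\log\mu(z)&\geq\log\mu(x)-(2\sigma+3\eta)t-C_\eta,\\
\log\mu(z)&\geq\log\mu(y)-(2\sigma+3\eta)(\ell-t)-C_\eta .
\end{align*}
Averaging these inequalities shows that we can take $Q=C_\eta e^{(\sigma+2\eta)L}$. Hence $Nm^2Q\leq C_\eta e^{(\sigma+4\eta)L}$. Replacing $\eta$ by $\eta/4$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{asymp}]
As $R\to0$ we have $RH\to0$ and, by \eqref{scales}, $\kappa(p,R)\leq C(R/L_0)^{2-n/p}\to0$. Theorem~\ref{sharp} gives $\liminf R\log\mathcal G(R)\geq-jL_0$. The Euclidean domains in Example~\ref{straight} give the matching upper bound.
\end{proof}

\appendix
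\section{Sharpness of the estimates}\label{app}

Our upper bounds rest on the following form of Agmon's decay estimate \cite{Ag}. Symmetry and oddness refer to the reflection $x_1\mapsto-x_1$ of $\R^n$.

\begin{lemma}\label{agmon}
Let $\Omega\subset\R^n$ be a symmetric domain with $\lambda_1\leq\Lambda$. Let $T\geq2$, and let $\psi\colon\Omega\to[-T,T]$ be odd and locally Lipschitz with bounded gradient. Suppose that
\[
\int_\Omega|\nabla f|^2\geq\int_{\{|\psi|<T\}}(2\Lambda+|\nabla\psi|^2)f^2,\qquad f\in W_0^{1,2}(\Omega).
\]
Then $\Gamma(\Omega)\leq2\|\nabla\psi\|_\infty^2e^{2-2T}$.
\end{lemma}

\begin{proof}
For $f=e^{T-|\psi|}u_1$ we have $\int|\nabla f|^2=\int(\lambda_1+|\nabla\psi|^2)f^2$. Since $f=u_1$ on $\{|\psi|=T\}$, the hypothesis gives $\int_{\{|\psi|<T\}}f^2\leq1$. Hence $\int_{\{|\psi|<1\}}u_1^2\leq e^{2-2T}\leq1/2$. Let $\chi$ be the truncation of $\psi$ at $\pm1$. Then $\chi u_1$ is odd, and so orthogonal to $u_1$. Thus $\Gamma\leq\int|\nabla\chi|^2u_1^2\big/\int\chi^2u_1^2$, which gives the claim.
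\end{proof}

We apply this to dumbbells. Let $\alpha\colon[-\ell,\ell]\to\R^n$ be a smooth unit speed curve, straight near its ends, with curvature at most $k\leq1/2$. Assume that $\alpha(-s)$ is the mirror image of $\alpha(s)$, and that the normal tube of radius $1$ is embedded.

Given $0<\Lambda\leq j^2/40$ and $0<h\leq1$, attach congruent bulbs to the two ends, disjoint from each other and from the rest of the tube. A bulb is a solid of revolution. Its radius first increases from $1$ to a large value depending on $\Lambda$, with second derivative at most $h$ in absolute value. It is then closed by a smooth convex cap that has principal curvatures at most $1$ and contains a ball with first eigenvalue $\Lambda$. This can be done with bulbs of intrinsic diameter at most $C(\Lambda)h^{-1/2}$. The resulting domain is touched from inside by a unit ball at every boundary point. So it satisfies the rolling $R$-ball condition for every $R<1$. Moreover $\II\leq\max\{h,2k\}$ and $\lambda_1\leq\Lambda$.

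In Fermi coordinates $(s,y)$ on the tube, the volume element is $w\,dy\,ds$ and $|\nabla s|=1/w$, where $w=1-\langle\alpha''(s),y\rangle\in[\frac12,\frac32]$. For $\xi\in\R^{n-1}$ with $|\xi|\leq1/2$, consider
\[
\inf_{f\in W^{1,2}_0(\mathbb B^{n-1})}\frac{\int(1-\langle\xi,y\rangle)|\nabla f|^2\,dy}{\int(1-\langle\xi,y\rangle)^{-1}f^2\,dy}.
\]
This is a simple eigenvalue, so it is smooth in $\xi$. It is also even in $\xi$. Its minimum $e(k)$ over $|\xi|\leq k$ thus satisfies $e(k)\geq\max\{j^2/4,\,j^2-Ck^2\}$. Integrating over the cross-sections shows that Lemma~\ref{agmon} applies to $\psi=s\sqrt{e(k)-5\Lambda}$, extended by constants to the bulbs. For large $\ell$ we obtain
\begin{equation}\label{dumbbell}
\Gamma\leq C\exp\big(-2\ell\sqrt{e(k)-5\Lambda}\big).
\end{equation}

\begin{example}[Straight tubes]\label{straight}
Take $k=0$, so that $e(k)=j^2$. Given $\eta>0$ and a small $R$, put $R'=(1+\eta)R$ and $h=HR'$, and scale the dumbbell by $R'$. The bulbs then have size $O(\sqrt R)$. So we can arrange $L\leq L_0$ with $2\ell R'=L_0-O(\sqrt R)$. These domains are $(R,H,K)$-regular for every $K$, and \eqref{dumbbell} gives
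\[
\limsup_{R\to0}R\log\mathcal G(R)\leq-\frac{L_0\sqrt{j^2-5\Lambda}}{1+\eta}.
\]
Letting $\Lambda,\eta\to0$ completes the proof of Corollary~\ref{asymp}. It also shows that the order $L/R$ in Theorem~\ref{main}(i) and the constant $j$ in Theorem~\ref{sharp} cannot be improved.
\end{example}

\begin{example}[Folded tubes]
Fix $\Lambda=j^2/40$ and $h=1$. Let each half of $\alpha$ run back and forth through a cube of side $cD$, along the parallel lines of a grid of mesh $10$. Then $\diam\Omega\leq D$ and $\ell\geq c'D^n$. By \eqref{dumbbell}, the order $(D/R)^n$ in Theorem~\ref{main}(ii) is optimal.
\end{example}

\begin{example}[Wavy tubes]
For large $a$, let $\alpha$ be the graph of $a\cos(x_1/a)$ over many periods, straightened at the ends. Take $k=h=1/a$ and $\Lambda=a^{-2}$. The curve $\alpha+\frac a2\alpha''$ stays in the tube. Away from the ends, its speed is at most $1-\frac a2|\alpha''|^2+Ca^{-2}$. The mean of $|\alpha''|^2$ over a period is a positive constant times $a^{-2}$. Hence $L\leq2\ell(1-c/a)+C(a)$, and \eqref{dumbbell} gives
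\[
\Gamma\leq Ce^{-2\ell j(1-Ca^{-2})}\leq C(a)\,e^{-j(1+c'/a)L}.
\]
Here $\II\leq2/a$, the radius $R<1$ is arbitrary, and $L$ is arbitrarily large. So for each fixed $\delta>0$, the conclusion of Theorem~\ref{sharp} fails when $\eta$ is small enough, even in $\R^n$. In particular, the condition on $\II$ cannot be removed from that theorem.
\end{example}

\begin{example}[Cones]
Choose $A$ so that a ball of radius $A$ has first eigenvalue $\Lambda=j^2/4$. For small $\vartheta>0$, let $\Omega\subset\R\times\R^{n-1}$ be the union of the double cone $\{|y|<1-\vartheta|t|\}$ and the two balls of radius $A$ about its tips. At a point of the axis at distance $\xi$ from the nearer tip, $d\geq\max\{A-\xi,\vartheta\xi/2\}$. Move first to the center of a ball, or perpendicularly to the axis, and then along the axis to $0$. This shows that $\Omega$ is a John domain with $C_J=c\vartheta$.

Lemma~\ref{agmon} applies with $\psi'(t)=j/(\sqrt2(1-\vartheta|t|))$ for $|t|<1/\vartheta-A$, and $\psi'=0$ elsewhere. Here $T=\frac j{\sqrt2\vartheta}\log\frac1{A\vartheta}$. Thus
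\[
\Gamma\cdot(\diam\Omega)^2\leq\exp\Big(-\frac c\vartheta\log\frac1\vartheta\Big),
\]
and the order in Theorem~\ref{john} is optimal.
\end{example}

\begin{example}[The exponent $p=n/2$]
Let $n\geq3$. We use thin necks of a well-known kind, compare \cite{Au}. Fix a smooth odd nondecreasing function $\zeta$ with $\zeta=1$ on $[1,\infty)$. On $\R\times\mathbb S^{n-1}$ consider the metric $e^{2\omega(t)}(dt^2+g_{\mathbb S^{n-1}})$ with $\omega'(t)=\zeta(t/S)$. Both ends are exteriors of Euclidean balls. The radial and tangential sectional curvatures are $-e^{-2\omega}\omega''$ and $e^{-2\omega}(1-\omega'^2)\geq0$. So
\[
\int\rho_-^{n/2}\leq C\int(\omega'')^{n/2}dt\leq CS^{1-n/2},
\]
and this quantity is scale invariant.

Join a fixed flat torus to two others by two such necks, scaled down until their size tends to $0$ as $S\to\infty$. Let $\Omega$ be the complement of a fixed small closed ball in the first torus, away from the necks. Then $\Omega$ is $(R,H,K)$-regular with fixed parameters, $L$ is bounded, and $\kappa(n/2,r)\to0$ for every fixed $r$. Points have zero capacity, so each of the two other tori supports a test function whose Rayleigh quotient tends to $0$. Hence $\Gamma\leq\lambda_2\to0$.
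\end{example}

\end{document}
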